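\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\paragraph{Remark}}{\vspace{1em}}
\newenvironment{dem}{\paragraph{Proof}}{\qed\vspace{1em}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\overline{\mathfrak{p}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ch}{char}
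\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\title{The Euler System Divisibility in the Anticyclotomic Main
Conjecture at Primes of Additive Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Let $E$ be an elliptic curve over $\Q$ with additive reduction at
$p$, and let $K$ be an imaginary quadratic field in which all bad
primes of $E$ split. The anticyclotomic main conjecture predicts that
the square of the Bertolini--Darmon--Prasanna $p$-adic $L$ function
generates the characteristic ideal of a Selmer group. We prove, under
a large image hypothesis and some auxiliary conditions, that this
Selmer group has $\mu$-invariant zero and that its characteristic
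ideal divides the square of the $p$-adic $L$ function. The result
includes potentially supersingular reduction.

In the analytic part, we approximate $E$ modulo $p^m$ by Hecke
algebras of level prime to $p$, and construct the $p$-adic $L$
function over these algebras. In the algebraic part, we prove that
the $\mu$-invariant vanishes, using Heegner points at a single layer
of the ring class tower. This allows us to pass to the limit in a
theorem of Kobayashi and Ota.

\section*{R\'esum\'e}

Soit $E$ une courbe elliptique sur $\Q$ \`a r\'eduction additive en
$p$, et soit $K$ un corps quadratique imaginaire o\`u tous les
mauvais nombres premiers de $E$ se d\'ecomposent. Sous une
hypoth\`ese de grande image et quelques conditions auxiliaires, nous
montrons que l'invariant $\mu$ du groupe de Selmer anticyclotomique
est nul, et que son id\'eal caract\'eristique divise le carr\'e de la
fonction $L$ $p$-adique de Bertolini--Darmon--Prasanna. Le cas
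potentiellement supersingulier est inclus.

\tableofcontents

\section{Introduction}

The anticyclotomic main conjecture compares a Selmer group with the
$p$-adic $L$ function of Bertolini--Darmon--Prasanna \cite{BDP} and
Brako\v{c}evi\'c \cite{Br}. One half of it, the upper bound for the
Selmer group, is known as the Euler system divisibility. At primes of
good ordinary reduction it goes back to Howard \cite{Ho}; see also
\cite{BCK}.

At primes of good non-ordinary reduction, the norm-compatible systems
made from Heegner points have denominators. This case was treated by
Castella--Wan \cite{CW} for elliptic curves, and by Kobayashi--Ota
\cite{KO} in every even weight, up to a power of $p$. Lei--Zhao
\cite{LZ} removed the power of $p$ for forms congruent to suitable
non-ordinary forms of weight $2$. Marannino--Zerman \cite{MZ} proved
an analytic version.

At primes of additive reduction, Keller--Yin \cite{KY} and
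Lei--Neamti \cite{LN} treat potentially ordinary curves, which have
an ordinary twist. If the local representation at $p$ is
supercuspidal, no twist has finite slope. The Heegner points in the
tower then have trace zero, and cannot be made norm-compatible by
introducing denominators. In this paper we prove the Euler system
divisibility by a method that applies to every type of additive
reduction.

Let $E/\Q$ be an elliptic curve with additive reduction at a prime
$p\geq7$. Its conductor is $N=N_0p^2$ with $p\nmid N_0$. Let
$f_E=\sum a_nq^n$ be its newform, and let $K$ be an imaginary
quadratic field of discriminant $d_K$ and class number $h_K$. We make
the following assumptions.
\begin{enumerate}
\item[(H1)] The representation $G_\Q\rightarrow\GL(\Fp)$ on $E[p]$ is
surjective.
\item[(H2)] Every prime dividing $N$ splits in $K$. We write
$p=\p\pb$.
\item[(H3)] The discriminant $d_K\neq-3$ is odd or divisible by $8$,
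the prime $p$ does not divide $h_K\varphi(N_0)$, and the prime-to-$p$
conductor of $E[p]$ is greater than $3$.
\item[(H4)] There is a parametrization $\Phi:X_0(N)\rightarrow E$,
with $\Phi(\infty)=0$, whose Manin constant $c$ is prime to $p$.
\end{enumerate}
The conditions in (H3) come from the theorem of Kobayashi--Ota. Given
(H1), condition (H4) holds for $p\geq11$ unless $E$ is potentially
ordinary of type II, III or IV (\cite{Ed} Theorem 3). In particular,
it is automatic at potentially supersingular primes $p\geq11$.

Let $K_\infty/K$ be the anticyclotomic $\Zp$-extension, with Galois
group $\Gamma$. Let $X(E)$ be the Pontryagin dual of the group of
classes in $H^1(K_\infty,E[p^\infty])$ that are locally trivial at
all primes not above $\p$. Put $W=W(\overline{\mathbb{F}}_p)$, and
let $L(E)\in W[[\Gamma]]$ be the $p$-adic $L$ function, whose
definition is recalled in section \ref{secL}. The main conjecture is
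the equality $\ch X(E)=(L(E)^2)$ of ideals of $W[[\Gamma]]$. We
prove:

\begin{thm}\label{main}
Assume (H1)--(H4). Then $X(E)$ is a finitely generated $\Zp$-module,
and
$$
L(E)^2\in\ch X(E)\cdot W[[\Gamma]].
$$
\end{thm}

\begin{rem}
Transferring main conjectures along congruences is an idea of
Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW}.
Fouquet--Wan \cite{FW} use universal families to reach bad reduction
in the cyclotomic case. Congruences for the present $L$ functions and
Selmer groups appear in \cite{KL} and \cite{LMX}. For our transfer,
the essential new input is the vanishing of the algebraic
$\mu$-invariant with no condition on $E[p]$ at $p$. Its proof uses
Kolyvagin's classes over a finite layer of the tower, as do
Bertolini \cite{Be}, \c{C}iperiani--Wiles \cite{CiW} and Matar
\cite{Mat}.
\end{rem}

We do not prove the opposite divisibility. We do obtain two criteria
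for it. The first reduces it to forms of level prime to $p$.

\begin{cor}\label{cor1}
Assume (H1)--(H4). Let $g$ be a newform of even weight on
$\Gamma_0(N_g)$ whose self-dual Galois representation reduces to
$E[p]$. Suppose that $N_g>3$, that $p\nmid N_g\varphi(N_g)$, and that
every prime dividing $N_g$ splits in $K$. Then $\ch X(g)$ divides
$L(g)^2$ integrally, and the main conjecture holds for $E$ if and
only if it holds for $g$.
\end{cor}

The second concerns the Birch and Swinnerton-Dyer formula. Let
$y_K\in E(K)$ be the Heegner point attached to $\Phi$, and let
$c_\ell$ be the Tamagawa number of $E$ at $\ell$.

\begin{cor}\label{cor2}
Assume (H1)--(H4), that $p\geq11$, and that $y_K$ has infinite order.
Then
$$
\ord_p\Big(\#\Sha(E/K)\prod_{\ell\mid N}c_\ell^2\Big)\leq
2\ord_p[E(K):\Z y_K].
$$
Equality holds if and only if the main conjecture holds for $E$.
\end{cor}

\paragraph{Notations and conventions}
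Hypotheses (H1)--(H4) are in force throughout. We fix embeddings of
$\overline{\Q}$ into $\mathbb{C}$ and $\mathbb{C}_p$, the second
inducing $\p$, and a compatible system $(\zeta_n)$ of primitive
$p^n$-th roots of unity. The valuation $v$ satisfies $v(p)=1$, and
$\Fr$ is the arithmetic Frobenius.

We write $K[m]$ for the ring class field of conductor $m$, and $K_n$
for the layer of degree $p^n$ in $K_\infty/K$. We fix a topological
generator $\gamma$ of $\Gamma$ and put $Y=\gamma-1$. A prime of $K$
that is split over $\Q$ has only finitely many primes of $K_\infty$
above it. Pontryagin duals carry the contragredient action.

The letter $f$ denotes either $f_E$, or a newform of weight $2r$ and
trivial character whose level $N_f$ is prime to $p$ and has only
split prime factors. Its coefficients lie in the integers $\OO$ of a
finite extension of $\Qp$, with uniformizer $\varpi$. We put
$\OO^{ur}=\OO W$. We write $T_f$ for a lattice in the self-dual
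representation of $f$, on which $\Fr_\ell$ has trace
$a_\ell(f)\ell^{1-r}$ and determinant $\ell$, and
$A_f=T_f\otimes\Qp/\Zp$. We always assume that
$T_f/\varpi\simeq E[p]\otimes\OO/\varpi$. For $\ell\neq p$ we put
$$
P_\ell(f,Z)=\det\big(1-\Fr_\ell^{-1}Z\mid T_f^{I_\ell}\big)
=1-a_\ell(f)\ell^{-r}Z+\epsilon_\ell\,\ell^{-1}Z^2,
$$
where $\epsilon_\ell=0$ if $\ell$ divides the level and
$\epsilon_\ell=1$ otherwise.

Finally, $M$ is an integer prime to $p$, with only split prime
factors, and divisible by the prime-to-$p$ level of the forms under
consideration. Except in the proof of Corollary \ref{cor1}, we apply
the results with $M=N_0$.

\bigskip
\centerline{\Large{Part I. Analytic part}}

\section{$p$-adic modular forms}

\subsection{Forms of weight zero}

Let $\mathcal{V}$ be the ring of functions on the $p$-adic completion
of the ordinary locus of $X_0(M^2)_W$, cusps included. By the
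$q$-expansion principle \cite{Ka1}, it embeds in $W[[q]]$ with
torsion-free cokernel. Let $\mathcal{V}^\flat$ be the submodule of
functions whose $q$-expansion involves only exponents prime to $p$.

The operator $\theta=q\,d/dq$ raises the weight of a $p$-adic modular
form by $2$. Hence the series
$$
h_f=\sum_{p\nmid n}a_n(f)n^{-r}q^n,\qquad
h_f^M=\sum_{(n,Mp)=1}a_n(f)n^{-r}q^n
$$
belong to $\mathcal{V}^\flat\otimes_W\OO^{ur}$. If $V_\ell$ is the
operator $q\mapsto q^\ell$, then
\begin{equation}\label{deplete}
h_f^M=\Big(\prod_{\ell\mid M}P_\ell(f,V_\ell)\Big)h_f.
\end{equation}

For $f=f_E$ we are using the following standard fact. Let $X^\mu$ be
the open subscheme of the integral model of $X_0(N)$ over $\Z_{(p)}$
on which the $p$-part of the level structure is of multiplicative
type. It is smooth, and its $p$-adic completion is the ordinary locus
of $X_0(N_0)$. By restriction to $X^\mu$, the form $f_E$ is an
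integral $p$-adic cusp form of weight $2$ and level $N_0$. We write
$h_E$ for $h_{f_E}$. Since $a_n=0$ for $p\mid n$, a N\'eron
differential $\omega$ of $E$ satisfies
\begin{equation}\label{manin}
\Phi^*\omega=c\,dh_E
\end{equation}
on the completion of $X^\mu$.

\subsection{Approximation in level prime to $p$}

\begin{prop}\label{approx}
Let $m\geq1$. There are an integer $r\geq1$, a reduced finite flat
local $\Zp$-algebra $\TT$ with elements $t_n$ for $(n,N)=1$, and a
free $\TT$-module $T_\TT$ of rank $2$ with an action of $G_\Q$
unramified outside $N$, with the following properties.
\begin{enumerate}
\item Every homomorphism $\TT\rightarrow\overline{\Q}_p$ comes from a
newform $g$ of weight $2r$, trivial character and level dividing
$N_0$. It sends $t_n$ to $a_n(g)n^{-r}$ and $T_\TT$ to $T_g$, and
$T_g$ reduces to $E[p]$.
\item There is a homomorphism $\pi:\TT\rightarrow\Z/p^m$ that sends
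$t_n$ to $a_n/n$ and $T_\TT$ to $E[p^m]$.
\end{enumerate}
\end{prop}

\begin{dem}
Multiply the $p$-adic form $f_E$ by a power of the Eisenstein series
$E_{p-1}$, with exponent divisible by $2p^m$. If the exponent is
large, the reduction of the product modulo $p^m$ extends across the
supersingular points and lifts to characteristic zero (\cite{Ka1}
chapters 1 and 2). We get $f'\in S_{2r}(\Gamma_0(N_0),\Zp)$ with
$$
r\equiv1\bmod(p-1)p^m,\qquad f'\equiv f_E\bmod p^m.
$$

Let $\TT'$ be the $\Zp$-algebra generated by the operators
$t_n=n^{-r}T_n$, for $(n,N)=1$, on this space. It is finite flat, and
it is reduced because these operators are simultaneously
diagonalizable. Modulo $p^m$, the operators $T_n$ in weights $2r$ and
$2$ have the same effect on $q$-expansions. Thus $f'$ is an eigenform
modulo $p^m$ with first coefficient $1$. It defines a homomorphism
$\pi:\TT'\rightarrow\Z/p^m$ with $\pi(t_n)=a_n/n$.

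Let $\TT$ be the local factor of $\TT'$ through which $\pi$ factors.
Since $E[p]$ is absolutely irreducible, \cite{Ca} gives a
representation $T_\TT$ on which $\Fr_\ell$ has trace $\ell t_\ell$,
and shows that its specializations are determined by their traces.
\end{dem}

\section{The $p$-adic $L$ function}\label{secL}

\subsection{CM points of $p$-power conductor}\label{secCM}

Choose a prime $\fl$ of $K$ above each $\ell\mid Mp$, taking $\p$
above $p$. Let $A/\overline{\Q}$ be an elliptic curve with complex
multiplication by an order of $K$, normalized by its action on the
tangent space. Let $A\{\fl\}\subset A[\ell^\infty]$ be the image of
the $K_\fl$-component of $V_\ell A$. These groups are divisible of
corank one. They give $A$ a $\Gamma_0(N')$-structure for every $N'$
whose prime factors divide $Mp$, and we write $x(A)$ for the
resulting point on any of the curves $X_0(N')$.

This construction commutes with $G_K$ and with isogenies of degree
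prime to $Mp$. In particular, $x(A)$ is defined over $K[m]$ if $A$
has conductor $m$. The group $A\{\p\}$ is the connected part of the
$p$-divisible group of $A$, so $x(A)$ is an integral point of
$X^\mu$.

Since $p\nmid h_K$, we have
$$
\mathcal{G}:=\Gal(K[p^\infty]/K)=\Delta\times\Gamma,
$$
where $\Delta$ has order $(p-1)h_K$. The cyclotomic character
identifies the inertia subgroup of $\mathcal{G}$ at $\p$ with
$\Zp^\times$, and $\Gamma$ with $1+p\Zp$.

Fix a curve $A_0$ of conductor $1$. It is the canonical lift of its
reduction, whose deformation space is a formal torus over $W$
\cite{Ka2}. By a \textbf{coordinate at $A_0$} we mean an isomorphism
$t$ of this torus with $\widehat{\mathbb{G}}_m$. Fix one. The curve
$A_n$ defined by $t=\zeta_n$ has conductor $p^n$, and we put
$x_n=x(A_n)$.

For every $\rho\in\mathcal{G}$ there is a coordinate $t_\rho$ at
$A_0^\rho$ such that $A_n^\rho$ is the point $t_\rho=\zeta_n$ for all
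$n$ (compare \cite{CH} section 3.2). Indeed, let
$\phi\in\mathcal{G}$ come from a Frobenius at $\p$ that fixes all
$\zeta_n$. Dividing by the connected subgroup of order $p$ raises the
Serre--Tate parameter to the $p$-th power. So a sequence of curves
$B_n$ of conductor $p^n$ is given by $t=\zeta_n$ for some coordinate
$t$ at $B_0$ if and only if
$B_{n+1}/B_{n+1}\{\p\}[p]\simeq B_n^\phi$ for all $n$. This condition
is stable under the abelian group $\mathcal{G}$.

\subsection{The measure attached to a modular function}

For $h\in\mathcal{V}^\flat$ and $\delta\in\Delta$, let
$h_\delta(t)\in W[[t-1]]$ be the expansion of $h$ in the coordinate
$t_\delta$. Put $H_h=\sum_{\delta\in\Delta}h_\delta$. Then
\begin{equation}\label{values}
H_h(\zeta_n^\sigma)=\sum_{\delta\in\Delta}h(x_n^{\delta\sigma})
\qquad(\sigma\in\Gamma,\ n\geq0),
\end{equation}
and these values determine $H_h$.

Write $H_h(t)=\int_{\Zp}t^u\,d\nu_h(u)$. The measure $\nu_h$ is
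invariant under $\mu_{p-1}\subset\Delta$. It is supported on
$\Zp^\times$, because $h=\lim_j\theta^{(p-1)p^j}h$ and $\theta$ acts
on expansions as $t\,d/dt$, up to a factor in $\Zp^\times$. We define
$$
L(h)=\nu_h|_{1+p\Zp}\in W[[\Gamma]].
$$
The map $h\mapsto L(h)$ is $W$-linear, and we extend it by linearity
to larger coefficient rings. The \textbf{$p$-adic $L$ function} of
$f$ is $L(f)=L(h_f)$, and $L(E)=L(f_E)$.

If $\chi$ is a character of $\Gamma$ of conductor $p^n>1$, then
(\ref{values}) gives
$$
\sum_{\rho\in\Gal(K[p^n]/K)}\chi^{-1}(\rho)h_f(x_n^\rho)
=\chi(L(f))\sum_{u\in(\Z/p^n)^\times}\chi^{-1}(u)\zeta_n^u.
$$
For $f$ of level prime to $p$, this identifies $L(f)$, up to a unit,
with the function of \cite{BDP} and \cite{Br}; see \cite{CH}
section 3.3 and the proof of Theorem 4.9 there.

\begin{rem}
Some authors compose both sides of the main conjecture with the
involution $\gamma\mapsto\gamma^{-1}$. On the Selmer group this
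exchanges $\p$ and $\pb$. None of our arguments depends on this
choice.
\end{rem}

\begin{lem}\label{eulerL}
For each $\ell\mid M$ there is an element $\gamma_\ell\in\Gamma$,
equal to the Frobenius of one of the two primes above $\ell$, such
that for every $f$:
$$
L(h_f^M)=L(f)\prod_{\ell\mid M}P_\ell(f,\gamma_\ell).
$$
Each factor $P_\ell(f,\gamma_\ell)$ is non-zero modulo $\varpi$.
\end{lem}

\begin{dem}
We have $(V_\ell h)(x(A))=h(x(A/A[\fl]))$. By the theory of complex
multiplication, the map $A\mapsto A/A[\fl]$ on curves of $p$-power
conductor is given by the Frobenius of $\fl$ or of $\overline{\fl}$
in $\mathcal{G}$. Let $\gamma_\ell$ be its image in $\Gamma$. Then
(\ref{values}) gives $L(V_\ell h)=\gamma_\ell L(h)$, and we apply
(\ref{deplete}). The last assertion holds because $P_\ell(f,0)=1$ and
$\gamma_\ell\neq1$ is transcendental over $\Fp$ in $\Fp[[\Gamma]]$.
\end{dem}

\subsection{Interpolation over the Hecke algebra}

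\begin{prop}\label{bigL}
Take $M=N_0$, and let $\TT$ and $\pi$ be as in Proposition
\ref{approx}. There is an element
$\mathbf{L}\in(\TT\otimes W)[[\Gamma]]$ that specializes to
$L(h_g^M)$ at every point $g$ of $\TT$, and such that
$\pi(\mathbf{L})=L(h_E^M)\bmod p^m$.
\end{prop}

\begin{dem}
For a $\Zp$-linear form $\beta:\TT\rightarrow\Zp$, put
$h_\beta=\sum_{(n,N)=1}\beta(t_n)q^n$. As $\TT$ is reduced, $\beta$
is a $\overline{\Q}_p$-linear combination of ring homomorphisms. So
$h_\beta$ is a linear combination of the $h_g^M$. It has integral
coefficients, hence lies in $\mathcal{V}^\flat$. It follows that
$\mathbf{h}=\sum t_nq^n$ belongs to $\TT\otimes\mathcal{V}^\flat$. We
put $\mathbf{L}=(1\otimes L)(\mathbf{h})$. The functions
$\pi(\mathbf{h})$ and $h_E^M$ have the same $q$-expansion modulo
$p^m$, so they agree in $\mathcal{V}^\flat/p^m$.
\end{dem}

\begin{cor}\label{muL}
The element $L(E)$ is not divisible by $p$.
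\end{cor}

\begin{dem}
Let $g$ be a point of $\TT$. Its level is prime to $p$ and has only
split prime factors, and its residual representation is absolutely
irreducible on $G_K$. Under these conditions Hsieh proved that $L(g)$
is non-zero modulo $\varpi$ (\cite{Hs} Theorem B). We conclude by
Lemma \ref{eulerL} and Proposition \ref{bigL}.
\end{dem}

\bigskip
\centerline{\Large{Part II. Algebraic part}}

\section{Selmer groups}

Let $\Sigma$ be the set of primes of $K$ dividing $Mp$. Let
$K_\Sigma$ be the maximal extension of $K$ unramified outside
$\Sigma$, and $G_\Sigma$ its Galois group. We define
$$
\Sel(f)=\ker\Big(H^1(K_\Sigma/K_\infty,A_f)\rightarrow
\prod_{w\mid M\pb}H^1(K_{\infty,w},A_f)\Big),\qquad
X(f)=\Sel(f)^\vee.
$$
This group does not depend on $M$, and $X(f_E)=X(E)$.

\subsection{A determinant compatible with base change}

Let $R$ be a finite local $\Zp$-algebra, and let $T$ be a free
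$R$-module with an action of $G_\Sigma$ lifting $E[p]$. Put
$\bT=T\otimes_RR[[\Gamma]]$, where $G_\Sigma$ acts on the second
factor by the inverse $\kappa$ of the tautological character. The
cohomology of $\bT$ is the Iwasawa cohomology of $T$. For a subset
$\Sigma'\subset\Sigma$ that contains $\p$ but not $\pb$, put
$$
C(T,\Sigma')=\mathrm{Cone}\Big(R\Gamma(G_\Sigma,\bT)\rightarrow
\bigoplus_{w\in\Sigma'}R\Gamma(K_w,\bT)\Big)[-1].
$$

\begin{lem}\label{square}
The complex $C(T,\Sigma')$ is represented by a square matrix
$R[[\Gamma]]^d\rightarrow R[[\Gamma]]^d$ in degrees $1$ and $2$. The
ideal generated by its determinant $D(T,\Sigma')$ commutes with
change of the ring $R$.
\end{lem}

\begin{dem}
The complex is perfect and commutes with derived base change
(\cite{FK} Proposition 1.6.5). Consider its reduction modulo the
maximal ideal. Its $H^0$ vanishes because $E(K)[p]=0$. Its $H^3$ is a
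quotient of the compactly supported $H^3$, which vanishes by duality
for the same reason. Its Euler characteristic is zero, since the
global term and the term at $\p$ both contribute $-2$. A minimal
representative therefore has the required shape. Its determinant
generates the Fitting ideal of $H^2$.
\end{dem}

\begin{lem}\label{localp}
The group $H^0(K_{\infty,\pb},A_f)$ is finite.
\end{lem}

\begin{dem}
Otherwise $T_f\otimes\overline{\Q}_p$ contains a line on which the
decomposition group at $\pb$ acts through a character $\eta$ of
$\Gamma$. This character is de Rham, so a non-zero power of it comes
from an algebraic anticyclotomic Hecke character. Hence its
Weil--Deligne representation has weight $0$. But a stable line in
$T_f\otimes\overline{\Q}_p$ has weight $-1$ if $f$ has level prime to
$p$ or if $f=f_E$ and $E$ has potentially good reduction. It has
weight $-2$ if $f=f_E$ and $E$ is potentially multiplicative.
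\end{dem}

For $\ell\mid M$, let $w_\ell$ be the prime above $\ell$ with
$\kappa(\Fr_{w_\ell})^{-1}=\gamma_\ell$. Put
$$
D(T)=D\big(T,\{\p\}\cup\{w_\ell:\ell\mid M\}\big).
$$

\begin{prop}\label{eulerX}
The module $X(f)$ is torsion if and only if $D(T_f)\neq0$. In this
case we have equalities of ideals of $\OO[[\Gamma]]$:
\begin{align*}
(D(T_f,\{\p\}))&=\ch X(f)\prod_{\ell\mid M}
P_\ell(f,\gamma_\ell)P_\ell(f,\gamma_\ell^{-1}),\\
(D(T_f))&=\ch X(f)\prod_{\ell\mid M}P_\ell(f,\gamma_\ell)^2.
\end{align*}
\end{prop}

\begin{dem}
Write $T=T_f$. Let $w\mid\ell\mid M$ and $\kappa_w=\kappa(\Fr_w)$.
Since $\kappa_w\neq1$, the operator $\Fr_w-1$ is injective on
$H^i(I_w,T)\otimes\OO[[\Gamma]]$ for $i=0,1$. Its cokernel is
$H^{i+1}(K_w,\bT)$. Modulo torsion, $H^1(I_w,T)$ is dual to
$T^{I_w}$. Therefore $H^0(K_w,\bT)=0$ and
\begin{equation}\label{localchar}
\ch H^1(K_w,\bT)=(P_\ell(f,\kappa_w^{-1})),\qquad
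\ch H^2(K_w,\bT)=(P_\ell(f,\kappa_w)).
\end{equation}

Poitou--Tate duality and the vanishing of $H^0(K_\infty,A_f)$ give an
exact sequence
\begin{equation}\label{PT}
0\rightarrow X(f)\rightarrow H^2(C(T,\{\p\}))\rightarrow
\bigoplus_{w\in\Sigma,\,w\neq\p}H^2(K_w,\bT)\rightarrow0.
\end{equation}
The term at $\pb$ is finite by Lemma \ref{localp}. Thus $X(f)$ is
torsion if and only if $D(T,\{\p\})\neq0$, and the first formula
follows. Adding $w_\ell$ to $\Sigma'$ multiplies the determinant by
$\ch H^1(K_{w_\ell},\bT)/\ch H^2(K_{w_\ell},\bT)$. By
(\ref{localchar}) this ratio is
$P_\ell(f,\gamma_\ell)/P_\ell(f,\gamma_\ell^{-1})$, which gives the
remaining assertions.
\end{dem}

\subsection{The theorem of Kobayashi and Ota}

We use the following result, which is \cite{KO} Theorem 1.5, in the
form stated in \cite{LZ} Theorem 1.1. It places no restriction on the
weight or on the slope.

\begin{thm}[Kobayashi--Ota]\label{KO}
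Let $g$ be a newform of weight $2r$ on $\Gamma_0(N_g)$, with $N_g>3$.
Suppose that every prime dividing $N_gp$ splits in $K$, that
$\OO_K^\times=\{\pm1\}$, that $d_K$ is odd or divisible by $8$, and
that $p\nmid6h_KN_g\varphi(N_g)$. Suppose that the image of $G_\Q$ on
a lattice in Deligne's representation of $g$ contains
$\{s\in\GL(\Zp):\det s\in(\Zp^\times)^{2r-1}\}$. Then $X(g)$ is
torsion, and
$$
L(g)^2\in\ch X(g)\cdot\OO^{ur}[[\Gamma]][1/p].
$$
\end{thm}

For the forms that we consider, the hypothesis on the image follows
from (H1).

\begin{lem}\label{image}
Let $G\subset\GL(\OO)$ be a closed subgroup with
$\det G\subset\Zp^\times$, whose reduction lies between $\SL(\Fp)$
and $\GL(\Fp)$. Then a conjugate of $G$ contains
$\{s\in\GL(\Zp):\det s\in\det G\}$.
\end{lem}

\begin{dem}
Since $p\geq7$, the main theorem of \cite{Man} allows us to assume
that $G\supset\SL(\Zp)$. The reduction of the conjugating matrix
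normalizes $\SL(\Fp)$, hence its span $M_2(\Fp)$. So the reduction of
$G$ still lies in $\GL(\Fp)$.

Let $U$ be the normal pro-$p$ subgroup of elements of $G$ with
trivial reduction and determinant $1$. Given $e\in\det G$, choose
$s\in G$ with determinant $e$ and diagonal reduction. Choose
$a\in\mu_{p-1}$ with $a^2\neq1$. The matrix $\diag(a,a^{-1})$ has
order prime to $p$ and commutes with $s$ modulo $U$. Hence it
commutes with some element of $sU$, which must be of the form
$\diag(x,y)$ with $xy=e$.

Conjugating elementary matrices by $\diag(x,y)$, we find in $G$ the
upper elementary matrix with entry $x/y$ and the lower one with entry
$y/x$. It follows that the closed group
$B=\{b:\diag(b,b^{-1})\in G\}$ contains $x/y=e/y^2$. It also contains
$\Zp^\times$. Since $y\in\Zp^\times(1+\varpi\OO)$ and $p$ is odd, we
get $y\in B$. Thus $\diag(e,1)\in G$.
\end{dem}

The level of a point $g$ of $\TT$ divides $N_0$ and is divisible by
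the prime-to-$p$ conductor of $E[p]$. So (H3) and Lemma \ref{image}
show that \emph{Theorem \ref{KO} applies to every point of $\TT$}.

\section{Heegner points at places above $p$}

For $n\geq0$ put
$$
z_n=\sum_{\delta\in\Delta}\Phi(x_{n+1}^\delta)\in E(K_n).
$$
We need no relation between these points for different $n$. We show
that each of them generates a large module modulo $p$, locally at
$\p$. The tool is the pull-back of invariant differentials along
ramified points, as in Fontaine \cite{Fo}.

\begin{prop}\label{local}
Let $j\geq0$. For all sufficiently large $n$, the point $Y^jz_n$ is
not divisible by $p$ in $E(K_{n,\p})$.
\end{prop}

\begin{dem}
Choose a finite tame extension $F$ of $W[1/p]$ over which $E$ is
semistable. Let $\mathcal{E}$ be the N\'eron model of $E$ over
$\OO_F$, with N\'eron differential $u\omega$. We have
$0\leq v(u)\leq5/6$. Indeed, $v(u)$ is one twelfth of the valuation
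of the minimal discriminant in the potentially good case, and is
$1/2$ in the potentially multiplicative case. By the N\'eron mapping
property, $\Phi$ extends to a morphism
$X^\mu_{\OO_F}\rightarrow\mathcal{E}$.

Put $\zeta=\zeta_{n+1}$ and $F'=F(\zeta)$. The extension
$F'/W[1/p](\zeta)$ is tame, of degree $e$ say. So $F'$ has a
uniformizer $\xi$ with $\xi^e=\zeta-1$. The module
$\Omega=\Omega^1_{\OO_{F'}/\OO_F}$ is generated by $d\xi$. Its
annihilator is the different of $F'/F$, which is divisible by $p$ for
large $n$. Since $u\omega$ is invariant, the map
$$
\partial:\mathcal{E}(\OO_{F'})\rightarrow\Omega,\qquad
Q\mapsto Q^*(u\omega)
$$
is a homomorphism.

Suppose that $Y^jz_n=pP$ with $P\in E(K_{n,\p})\subset E(F')$. The
automorphism $\gamma$ extends to an element of $\Gal(F'/F)$, and this
group acts trivially on the component group of $E$ over $F'$. Hence
$YP$ lies in the identity component. As $E/F$ is semistable, this
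gives $YP\in\mathcal{E}(\OO_{F'})$. Therefore
\begin{equation}\label{divisible}
\partial(Y^{j+1}z_n)\in p\Omega.
\end{equation}

Let $\Gamma=1+p\Zp$ act on $W[[t-1]]$ by $t\mapsto t^\sigma$, and put
$G=Y^{j+1}H_{h_E}$. This series does not depend on $n$. The point
$x_{n+1}^{\delta\sigma}$ is given by $t_\delta=\zeta^\sigma$, so
(\ref{manin}) gives
$$
\partial(Y^{j+1}z_n)=uc\,G'(\zeta)\,d\zeta
=uc\,G'(\zeta)\,e\xi^{e-1}d\xi.
$$
The measure attached to $tG'(t)$ is the product of
$Y^{j+1}\nu_{h_E}$ with the identity function of $\Zp^\times$. It is
non-zero modulo $p$ by Corollary \ref{muL}. Thus $G'$ is non-zero
modulo $p$, and $v(G'(\zeta))$ tends to $0$ as $n\rightarrow\infty$.
So does $v(\xi^{e-1})$, while $c$ and $e$ are units. The coefficient
of $d\xi$ therefore has valuation at most $5/6+o(1)$. This
contradicts (\ref{divisible}) for large $n$.
\end{dem}

\section{Heegner points at places outside $p$}

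For $0\leq n\leq\infty$, let $S_n$ be the \textbf{fine Selmer group}
modulo $p$: the group of classes in $H^1(K_\Sigma/K_n,E[p])$ that are
locally trivial at all primes above $\Sigma$. In this section we
prove that $S_\infty$ is finite. Since these classes vanish at $p$,
we need no information on Kolyvagin's classes at $p$.

\subsection{Kolyvagin's relation}

Fix a finite $n$. Put $G_n=\Gal(K_n/K)$, and let $\tau$ be complex
conjugation. Let $z\in H^1(K_n,E[p])$ be the Kummer class of $z_n$.
Let $\mathcal{M}$ be a finite $\Gal(K_n/\Q)$-submodule of
$H^1(K_n,E[p])$ containing $S_n$ and $z$. We write the Weil pairing
additively, as $\langle\cdot,\cdot\rangle$.

\begin{lem}\label{kolyvagin}
For every $s\in S_n$ and every $\tau$-equivariant homomorphism
$\psi:\mathcal{M}\rightarrow E[p]$, we have
$$
\sum_{\sigma\in G_n}\langle\psi(\sigma s),\tau\psi(\sigma z)\rangle=0.
$$
\end{lem}

\begin{dem}
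We use the constructions of \cite{Gr}, sections 3, 4, 6 and 9. Put
$K'=K_n(E[p])$. By (H1), and since $p$ is unramified in $K$, we have
$\Gal(K'/K_n)=\GL(\Fp)$. Hence the extension of $K'$ cut out by
$\mathcal{M}$ has Galois group $\Hom(\mathcal{M},E[p])$. Let $g$ be
the element corresponding to $\psi/2$. Then $(\tau g)^2$ corresponds
to $\psi$. By Chebotarev's theorem, choose a prime $\ell\nmid MNd_K$
that is unramified in this extension, and a prime $\lambda$ of
$\overline{\Q}$ above it whose Frobenius $\Fr$ is $\tau g$. Then
$\ell$ is inert in $K$, and $p$ divides both $\ell+1$ and $a_\ell$.
Moreover $b(\Fr^2)=\psi(b)$ for all $b\in\mathcal{M}$.

Put $H=K[p^{n+1}]$ and $H'=K[p^{n+1}\ell]$. The prime $\ell\OO_K$
splits completely in $H$. The extension $H'/H$ is cyclic of degree
$\ell+1$, totally ramified above $\ell$ and unramified elsewhere. Fix
a generator $\sigma_\ell$ of its Galois group. Let $A'$ be
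$\ell$-isogenous to $A_{n+1}$, and put
$$
y=\Phi(x_{n+1})\in E(H),\qquad y'=\Phi(x(A'))\in E(H').
$$
The level structures of section \ref{secCM} are compatible with
$\ell$-isogenies. So the usual relations hold:
$\mathrm{tr}_{H'/H}\,y'=a_\ell y$, and $y'\equiv\Fr y$ modulo every
prime above $\ell$.

By (H1) we have $E(H')[p]=0$. The Kummer class of
$\sum_{i=1}^{\ell}i\sigma_\ell^iy'$ therefore descends to a unique
class $k\in H^1(H,E[p])$, which is unramified outside $N\ell$. We
compute it at $\lambda$. Let $\widetilde{\sigma}_\ell$ be an element
of inertia lifting $\sigma_\ell$, and let $Q$ be a point of the
reduced curve such that $pQ$ is the reduction of $y$. The standard
cocycle for $k$ gives
$$
k(\widetilde{\sigma}_\ell)=(a_\ell-(\ell+1)\Fr)Q=\Fr(\Fr^2-1)Q.
$$
The second equality uses $\Fr^2-a_\ell\Fr+\ell=0$ and $p\mid a_\ell$.
Thus $k(\widetilde{\sigma}_\ell)=\tau\cdot[y](\Fr^2)$, where $[y]$ is
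the Kummer class of $y$. Since $H'/K$ is abelian, the same formula
relates $\rho k$ to $[\rho y]$ for every $\rho\in\Gal(H/K)$.

Now apply the reciprocity law to $s\cup k$ over $H$. The class $s$ is
trivial above $\Sigma$ and unramified elsewhere, so only the primes
above $\ell$ contribute. Transporting their contributions to
$\lambda$, we get
$$
\sum_{\rho\in\Gal(H/K)}
\big\langle(\rho s)(\Fr^2),\ \tau\cdot[\rho y](\Fr^2)\big\rangle=0.
$$
The group $\Delta$ fixes $s$, and summing over it replaces $y$ by
$z_n$.
\end{dem}

\subsection{Finiteness of the fine Selmer group}

For an element $b$ of an $\Fp[G_n]$-module, let $\len(b)$ be the
least $i\geq0$ with $Y^ib=0$. Let $\overline{z}$ be the image of $z$
in $\mathcal{M}/S_n$.

\begin{lem}\label{length}
For every $s\in S_n$ we have $\len(s)+\len(\overline{z})\leq p^n+1$.
\end{lem}

\begin{dem}
Let $e^+,e^-$ be a basis of $E[p]$ with $\tau e^\pm=\pm e^\pm$. Apply
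Lemma \ref{kolyvagin} to $\psi=\alpha e^++\beta e^-$, where $\alpha$
and $\beta$ are arbitrary linear forms on $\mathcal{M}$ that are
respectively even and odd under $\tau$. We get
$$
\sum_{\sigma\in G_n}\big(\alpha(\sigma s)\beta(\sigma z)
+\beta(\sigma s)\alpha(\sigma z)\big)=0.
$$
Take first $\beta$, and then $\alpha$, to vanish on $S_n$. This shows
that the tensor
$$
w(s)=\sum_{\sigma\in G_n}\sigma s\otimes\sigma\overline{z}
\ \in\ S_n\otimes(\mathcal{M}/S_n)
$$
has no components of signs $(+,-)$ or $(-,+)$. In other words, $w(s)$
is fixed by $\tau\otimes\tau$.

The same holds for $w(\gamma^{-1}s)=(1\otimes\gamma)w(s)$. As
$\tau\gamma=\gamma^{-1}\tau$, it follows that $w(s)$ is fixed by
$1\otimes\gamma^2$, hence by $1\otimes\gamma$. Therefore
\begin{equation}\label{normzero}
\sum_{\sigma\in G_n}\sigma s\otimes\sigma Y\overline{z}=0.
\end{equation}

Put $a=\len(s)$ and $b=\len(Y\overline{z})$. The tensor product of
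the modules generated by $s$ and $Y\overline{z}$ is
$\Fp[Y_1,Y_2]/(Y_1^a,Y_2^b)$. In this ring the left side of
(\ref{normzero}) is $(Y_1+Y_2+Y_1Y_2)^{p^n-1}$. Its homogeneous part
of lowest degree is $\sum_i(-1)^iY_1^iY_2^{p^n-1-i}$, which is
non-zero if $a+b>p^n$. Hence $a+b\leq p^n$.
\end{dem}

\begin{prop}\label{fine}
The group $S_\infty$ is finite.
\end{prop}

\begin{dem}
The dual of $S_\infty$ is finitely generated over $\Fp[[Y]]$. If it
is infinite, then $S_\infty$ contains a copy of $\Fp[[Y]]^\vee$. So
for each $n$ it contains an element fixed by $\Gamma^{p^n}$ and of
length $p^n$. Since $E(K_\infty)[p]=0$, this element comes from a
unique class $s\in H^1(K_\Sigma/K_n,E[p])$.

The localization of $s$ above $\Sigma$ lies in the $G_n$-module
$$
\bigoplus_{w}H^1\big(K_{\infty,w}/K_{n,w},E(K_{\infty,w})[p]\big),
$$
where $w$ runs over the primes of $K_n$ above $\Sigma$. The dimension
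of this module is at most $j_0$, where $j_0$ is twice the number of
primes of $K_\infty$ above $\Sigma$. Hence $Y^{j_0}s$ belongs to
$S_n$, and Lemma \ref{length} gives $\len(\overline{z})\leq j_0+1$.
Thus $Y^{j_0+1}z$ is locally trivial at $\p$ for every $n$. This
contradicts Proposition \ref{local}.
\end{dem}

\section{Vanishing of the $\mu$-invariant}

We pass from the fine Selmer group to $X(E)$ by using the isotropy of
global classes for a quadratic form at $p$. Parity arguments of this
kind are familiar from \cite{Ho} and \cite{Ne}.

\begin{prop}\label{mu}
The determinant $D(E[p])\in\Fp[[\Gamma]]$ is non-zero. Consequently,
for every $f$ the module $X(f)$ is torsion with $\mu$-invariant zero.
\end{prop}

\begin{dem}
Choose a point $g$ of an algebra $\TT$ as in Proposition
\ref{approx}, and put $T=T_g$. Let $B$ be the localization of
$\OO[[\Gamma]]$ at $(\varpi)$. It is a discrete valuation ring, and
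we write $k$ for its residue field. We use the duality theorems of
\cite{Ne} chapter 5.

Consider first the cohomology of $\bT/\varpi$, tensored with $k$. At
$w\mid M$ it vanishes, as in the proof of Proposition \ref{eulerX}.
At $\p$ and $\pb$, the group $H^0$ is zero and the group $H^2$ is
finite before tensoring. So only $H^1$ remains, and it has dimension
$2$. Globally, the locally trivial part of $H^2$ is dual to
$S_\infty\otimes\OO/\varpi$. By Proposition \ref{fine}, again only
$H^1$ remains, and it has dimension $2$.

Complex conjugation gives the same statements with $\kappa^{-1}$ in
place of $\kappa$. By duality, the compactly supported $H^1$
therefore vanishes over $k$. So the global $H^1$ injects into the sum
of the local ones.

It follows that the three modules
$$
\mathcal{H}=H^1(G_\Sigma,\bT)\otimes B,\qquad
\mathcal{H}_w=H^1(K_w,\bT)\otimes B\quad(w=\p,\pb)
$$
are free of rank $2$, and that the localization map
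$$
(a,b):\mathcal{H}\rightarrow\mathcal{H}_\p\oplus\mathcal{H}_{\pb}
$$
is injective modulo $\varpi$. The complex $C(T,\{\p\})\otimes B$ is
given by the map $a$. By Theorem \ref{KO} and Proposition
\ref{eulerX}, we have $\det a\neq0$. We claim that $\det a$ is a
unit.

The representation
$\mathbf{I}=T\otimes\mathrm{Ind}_K^\Q\,\kappa$ of $G_\Q$ is the
tensor product of a symplectic and an orthogonal representation. It
has a perfect alternating pairing with values in $\OO[[\Gamma]](1)$.
On $G_K$ it is the sum of the two isotropic submodules
$T\otimes\kappa^{\pm1}$. Hence the cup product on
$$
H^1(\Qp,\mathbf{I})\otimes B=\mathcal{H}_\p\oplus\mathcal{H}_{\pb}
$$
is symmetric and perfect, and both summands are isotropic. Let
$(\cdot,\cdot)$ be the induced perfect pairing between them.

For $x\in\mathcal{H}$, viewed as a class of $\mathbf{I}$ over $\Q$,
the local invariants of $x\cup x$ vanish away from $p$. At primes
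dividing $M$ the local cohomology vanishes over $B$. At the other
finite primes $x$ is unramified over $K$, and $p$ is odd. The
reciprocity law therefore gives
\begin{equation}\label{isotropic}
(ax,bx)=0\qquad\text{for all }x\in\mathcal{H}.
\end{equation}

Suppose that $a$ has rank $0$ modulo $\varpi$. Complex conjugation
acts semilinearly on $\mathcal{H}$ and exchanges the two
localizations. So $b$ also vanishes modulo $\varpi$, contrary to the
injectivity of $(a,b)$.

Suppose that $a$ has rank $1$ modulo $\varpi$. Since $\det a\neq0$,
there are bases $v_1,v_2$ of $\mathcal{H}$ and $e_1,e_2$ of
$\mathcal{H}_\p$ with $av_1=e_1$ and $av_2=\varpi^ie_2$, where
$i\geq1$. By (\ref{isotropic}) and its polarization,
$$
(e_2,bv_2)=0,\qquad(e_1,bv_2)=-\varpi^i(e_2,bv_1).
$$
Thus both $av_2$ and $bv_2$ vanish modulo $\varpi$, which is again a
contradiction.

This proves the claim. By the first formula of Proposition
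\ref{eulerX}, the module $X(g)$ has $\mu$-invariant zero. By the
second, $D(T_g)$ is non-zero modulo $\varpi$. Lemma \ref{square} then
shows that $D(E[p])\neq0$, and that $D(T_f)$ is non-zero modulo
$\varpi$ for every $f$. We conclude by Proposition \ref{eulerX}.
\end{dem}

\section{Comparison of the two sides}

\subsection{Proof of Theorem \ref{main}}

The first assertion follows from Proposition \ref{mu}. For the
second, take $M=N_0$ and fix $m\geq1$. Let $\TT$, $\pi$ and
$\mathbf{L}$ be as in Propositions \ref{approx} and \ref{bigL}.

By Lemma \ref{square} and Proposition \ref{mu}, the series
$D(T_\TT)\in\TT[[Y]]$ is non-zero modulo the maximal ideal of $\TT$.
It is therefore a unit times a distinguished polynomial
$\mathbf{P}$. Weierstrass division in $(\TT\otimes W)[[Y]]$ gives
$$
\mathbf{L}^2=\mathbf{P}\mathbf{Q}+\mathbf{R},
$$
where $\mathbf{R}$ is a polynomial of degree less than
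$\deg\mathbf{P}$.

Let $g$ be a point of $\TT$. The Euler factors in Lemma \ref{eulerL}
and in Proposition \ref{eulerX} match. So Theorem \ref{KO} shows that
$D(T_g)$ divides $p^iL(h_g^M)^2$ for some $i$. By uniqueness of
Weierstrass division, $\mathbf{R}$ vanishes at $g$. This holds for
every $g$, and $\TT$ is reduced and flat over $\Zp$. Hence
$\mathbf{R}=0$.

Applying $\pi$ and using Lemma \ref{square}, we obtain
$$
L(h_E^M)^2\in\big(D(T_pE),p^m\big)\subset W[[\Gamma]].
$$
Since $m$ is arbitrary and ideals of $W[[\Gamma]]$ are closed,
$D(T_pE)$ divides $L(h_E^M)^2$. Cancelling the non-zero factor
$\prod_{\ell\mid M}P_\ell(f_E,\gamma_\ell)^2$ proves the theorem.
\qed

\subsection{Proof of Corollary \ref{cor1}}

Take $M=N_0N_g$. By Lemma \ref{image}, Theorem \ref{KO} applies to
$g$. The divisibility that it gives is integral, because $X(g)$ has
$\mu$-invariant zero by Proposition \ref{mu}.

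For $f=g$ and for $f=f_E$, the quotient $L(h_f^M)^2/D(T_f)$ is thus
an integral power series. The main conjecture for $f$ says that it is
a unit. We have $h_g^M\equiv h_E^M\bmod\varpi$, and both denominators
reduce to $D(E[p])\neq0$, up to units. So the two quotients have the
same reduction up to a unit, and one is a unit if and only if the
other is. \qed

\subsection{Proof of Corollary \ref{cor2}}

We evaluate both sides at the trivial character, following the method
of \cite{JSW}. Take $M=N_0$, and write $\sim$ for equality up to a
$p$-adic unit. By Kolyvagin's theorem, $E(K)$ has rank one and
$\Sha(E/K)$ is finite.

The curve $E$ becomes semistable over an extension of $\Qp$ of
ramification index at most $6<p-1$, and $c_p\leq4$. Hence
$E(\Qp)[p]=0$. The logarithm attached to $\omega$ then identifies the
$p$-adic completion of $E(\Qp)$ with $\Zp$. Let $i$ be the index of
$E(K)\otimes\Zp$ in this group. It is the same at $\p$ and at $\pb$.

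The map $\Phi$ sends $X^\mu$ to the identity component of the N\'eron
model over $\Z_{(p)}$, whose special fibre is killed by $p$. So
$\log\circ\,\Phi$ is a rigid analytic function on the ordinary locus.
Comparing $q$-expansions, it equals $c\,h_E$. By (\ref{values}) with
$n=0$,
$$
L(E)|_{Y=0}=\frac{H_{h_E}(1)}{p-1}=c^{-1}\log y_K
\sim i\,[E(K):\Z y_K].
$$

Let $\Sel_0\subset H^1(K,E[p^\infty])$ be the group of classes that
are locally trivial away from $\p$, and let $\Sel_1$ be its
intersection with the usual Selmer group. Then
$\#\Sel_1\sim i\,\#\Sha(E/K)$. A class in $H^1(G_\Sigma,T_pE)$ that
satisfies the Kummer condition at $\p$ also satisfies it at $\pb$, as
one sees by pairing it with $y_K$. Such a class therefore lies in
$E(K)\otimes\Zp$. Poitou--Tate duality now gives
$[\Sel_0:\Sel_1]=i$.

Apply the sequence (\ref{PT}) over $K$ instead of $K_\infty$. For
$w\mid\ell\mid N_0$, the order of $H^2(K_w,T_pE)$ is
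$\#E(\Q_\ell)[p^\infty]\sim c_\ell P_\ell(f_E,1)$. The term at $\pb$
vanishes. Hence
$$
D(T_pE,\{\p\})|_{Y=0}\sim i^2\,\#\Sha(E/K)
\prod_{\ell\mid N_0}c_\ell^2P_\ell(f_E,1)^2.
$$
By Proposition \ref{eulerX}, a generator $\mathcal{F}$ of $\ch X(E)$
satisfies $\mathcal{F}(0)\sim i^2\,\#\Sha(E/K)\prod_\ell c_\ell^2$.
By Theorem \ref{main}, the quotient $L(E)^2/\mathcal{F}$ lies in
$W[[Y]]$. Up to a unit, its constant term is
$$
\frac{[E(K):\Z y_K]^2}{\#\Sha(E/K)\prod_{\ell\mid N}c_\ell^2}.
$$
This number is therefore $p$-integral, and it is a unit if and only
if $L(E)^2/\mathcal{F}$ is a unit. \qed

\end{document}
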